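\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\casehead}[1]{\smallskip\noindent\textit{#1}\enspace}

\title{Normal bundles of curves on Fano manifolds\\
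and realization of stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex Fano manifold of dimension $n\ge3$, Picard number
one and index $\iota$. Suppose that every subsheaf of $T_X$ has slope
less than $\iota/(n-1)$. We prove that every curve of genus $g\ge2$
embeds in $X$ with stable normal bundle, in all admissible degrees
beyond a bound linear in $g$. In fact, every semistable bundle of rank
$n-1$ and large admissible degree occurs as a normal bundle. If instead
$T_X$ has a subsheaf of slope greater than $\iota/(n-1)$, then no curve
of large degree has semistable normal bundle. The existence statement
applies to every smooth Fano hypersurface and complete intersection of
dimension at least three. It follows from a criterion that holds for
any Picard number and involves a single rational curve. The proof
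bounds the instability of the normal bundle of a curve with many cusps,
and then chooses the directions in which the cusps are smoothed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth complex projective variety of dimension $n\ge3$,
and let $C\subset X$ be a smooth curve of genus $g$ and anticanonical
degree $d=-K_X\cdot C$. The normal bundle $N_{C/X}$ has rank $n-1$ and
degree $d+2g-2$. We write $\mu=\deg/\rk$ for the slope. A bundle is
\emph{stable} if all its nonzero proper subbundles have smaller slope,
and \emph{semistable} if none has larger slope. Stability of $N_{C/X}$
has been studied at length for $X=\PP^n$. Ran \cite{Ran} raised the
question for other ambient varieties, and constructed curves with
stable or semistable normal bundle on certain Fano hypersurfaces. We
study the existence of such curves in large degree.

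One restriction is numerical. Let $\delta$ be the greatest common
divisor of the anticanonical degrees of all curves in $X$. We call an
integer \emph{admissible} if it is divisible by $\delta$. A bundle $W$
on a curve of genus $g$ can be a normal bundle only if
\[
 d(W):=\deg W+2-2g
\]
is admissible.

\subsection{Main results}

\paragraph{Hypersurfaces and complete intersections.}
Let $X$ be any smooth Fano complete intersection of dimension at least
three. There is a constant $c$ such that every curve of genus $g\ge2$
embeds in $X$ with stable normal bundle in every projective degree
$e\ge c(g+1)$ (Corollary~\ref{cor:ci}). This settles the existence
problem in large degree for all these varieties.

\paragraph{Picard number one.}
Let $X$ be a Fano manifold of Picard number one and index $\iota$, and
let $\mu^+(T_X)$ be the largest slope of a subsheaf of $T_X$. The
answer is governed by the inequality
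\[
 \mu^+(T_X)<\frac{\iota}{n-1}.
\]
When it holds, curves of genus $g\ge2$ with stable normal bundle exist
in all large admissible degrees. When the opposite strict inequality
holds, every curve whose degree is large compared with its genus has
unstable normal bundle (Theorem~\ref{thm:threshold}). Both cases occur.
The first includes every $X$ with semistable tangent bundle, since then
$\mu^+(T_X)=\iota/n$.

\paragraph{Prescribing the normal bundle.}
Both existence statements come from a stronger one. Suppose that $X$,
of any Picard number, has a rational curve $h:\PP^1\to X$ with
\begin{equation}\tag{R}\label{eq:R}
 h^*T_X\simeq\bigoplus_{i=1}^n\OO(a_i),\qquad
 (n-1)\max_i a_i<\sum_i a_i .
\end{equation}
Then \emph{every} semistable bundle $W$ of rank $n-1$, on every curve,
is the normal bundle of an embedding in $X$ as soon as $d(W)$ is
admissible and at least $c(g+1)$. The same is true for unstable $W$ if
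$d(W)$ is also large compared with the instability of $W$
(Theorem~\ref{thm:realization}). All rational homogeneous varieties of
dimension at least three satisfy \eqref{eq:R}.

\subsection{Obstacles}

\paragraph{Fractional slopes.}
Interpolation for a normal bundle implies semistability when its slope
is an integer. Arguments of Grauert--M\"ulich type bound the gaps
between its Harder--Narasimhan slopes. In general both methods leave
an error of bounded size, and stability allows no error at all.

\paragraph{The ambient variety.}
In projective space that error can be removed by explicit degenerations
built from lines and projections. For a general hypersurface one can
also degenerate the hypersurface. We have to work inside a fixed $X$,
about which we know only \eqref{eq:R}.

\subsection{The main ideas}

\paragraph{Cusps.}
Let $f:C\to X$ have cusps at the points of a reduced divisor $D$, and
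put $V=f^*T_X/T_C(D)$. When the cusps are smoothed, the normal bundles
converge to an elementary modification of $V$ along $D$. The direction
of the modification at $x\in D$ is the direction in which $f'(x)$ moves
away from zero, and we can choose it freely. Thus each cusp contributes
a projective space of parameters, whatever the geometry of $X$.
Multiple covers of $h$ provide as many cusps as we need.

\paragraph{A bound independent of the number of cusps.}
For a general map in our cuspidal family, consecutive
Harder--Narasimhan slopes of $V$ differ by at most $4g+2$
(Proposition~\ref{prop:coarse}). At a larger gap, the derivative of the
corresponding subbundle would depend only on the first jet of a
deformation of $f$. The resulting bilinear map is incompatible with
the degrees imposed by \eqref{eq:R}.

\paragraph{Reaching a given bundle.}
Since this bound does not involve $D$, we may take $\deg D$ much larger
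than the instability of $V$. General modifications of $V$ along one
part of $D$ then fill an open set of the moduli of bundles with fixed
determinant. General inverse modifications of $W$ along the other part
do the same. The two open sets meet, so $W$ is a modification of $V$.
The implicit function theorem now gives a smoothing along which the
normal bundle stays isomorphic to $W$. To control determinants, we fix
the line bundle $f^*\det T_X$ throughout.

\subsection{Relation to earlier work}

Sacchiero \cite{Sac} determined the normal bundles of rational curves
in $\PP^n$. For curves of higher genus in projective space, we mention
the interpolation theorem of Atanasov--Larson--Yang \cite{ALY} and the
stability theorems of Coskun--Larson--Vogt \cite{CLV} and Coskun--Smith
\cite{CS}. The subject is surveyed in \cite{CLVSurvey}.

The closest results are those of Ran \cite{Ran}. He finds curves of
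every genus $g\ge2$ and every large degree with stable normal bundle in
projective space and on a general Fano hypersurface of index one. On a
general Fano hypersurface of higher index he obtains semistable normal
bundles for an arithmetic progression of degrees, under a divisibility
condition on the genus, the dimension and the degree of the
hypersurface. Corollary~\ref{cor:ci} gives stability for every index,
removes the arithmetic conditions, and allows both the smooth
hypersurface and the abstract curve to be arbitrary.

Several of our tools are known. Limits of normal bundles are expressed
as elementary modifications in \cite[Lemma 3.4]{CS}, and Liu
\cite[Theorem 6.1]{Liu} carries out such degenerations with the curve
and the polarization both fixed. Those degenerations attach rational
tails, whereas ours create cusps. The use of modifications as
parameters for bundles goes back to Tyurin \cite{Tyu}. Differentiating
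a Harder--Narasimhan filtration and comparing with a kernel bundle is
the Grauert--M\"ulich method, in the form found in \cite{Fle,PRT}. The
material of Section~\ref{sec:rational} is essentially known, see
\cite{PRT,LR}, and we include proofs for completeness.

\subsection{Organization}

Section~\ref{sec:threshold} states the theorems, proves the
nonexistence statement, and derives the corollaries.
Section~\ref{sec:prelim} fixes conventions, and
Section~\ref{sec:rational} supplies the rational curves needed to
verify \eqref{eq:R}. Sections~\ref{sec:cusps} and~\ref{sec:coarse}
construct cuspidal maps and bound the instability of their normal
bundles. Section~\ref{sec:modifications} treats elementary
modifications. Section~\ref{sec:smoothing} smooths the cusps and proves
Theorem~\ref{thm:realization}.

\section{The threshold for stable normal bundles}\label{sec:threshold}

The ground field is $\CC$. The letter $C$ denotes a smooth connected
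projective curve of genus $g\ge0$. For a bundle $W$ on $C$, let
$\mu^+(W)$ and $\mu^-(W)$ be its largest and smallest
Harder--Narasimhan slopes, and put
\[
 \Delta(W)=\mu^+(W)-\mu^-(W).
\]
Thus $W$ is semistable exactly when $\Delta(W)=0$.

\begin{theorem}[Realization]\label{thm:realization}
Let $X$ be a smooth projective variety of dimension $n\ge3$ satisfying
\eqref{eq:R}. There is a constant $c$, depending only on $X$, with the
following property. Let $W$ be a bundle of rank $n-1$ on a curve $C$ of
genus $g$. If $d(W)$ is admissible and
\[
 d(W)\ge c\,\bigl(g+1+\Delta(W)\bigr),
\]
then there is a closed embedding $C\hookrightarrow X$ with
$N_{C/X}\simeq W$.
\end{theorem}

The proof is completed in Section~\ref{sec:smoothing}. If $X$ is Fano
of Picard number one, let $H$ be the ample generator of its Picard
group and write $-K_X=\iota H$. A torsion-free sheaf of rank $k$ with
first Chern class $jH$ has slope $j/k$.

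\begin{theorem}[Threshold]\label{thm:threshold}
Let $X$ be a Fano manifold of dimension $n\ge3$ and Picard number one.
\begin{enumerate}[(i)]
\item If $\mu^+(T_X)<\iota/(n-1)$, then $X$ satisfies \eqref{eq:R}.
Hence there is a constant $c$ such that every curve of genus $g\ge2$
embeds in $X$ with stable normal bundle in every admissible
anticanonical degree $d\ge c(g+1)$.
\item If $\mu^+(T_X)>\iota/(n-1)$, there is a constant $c$ such that no
smooth curve in $X$ of genus $g$ and anticanonical degree $d\ge c(g+1)$
has semistable normal bundle.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A Fano manifold is uniruled. By Lemmas~\ref{lem:GM}
and~\ref{lem:connected}, there are rational curves of arbitrarily large
$H$-degree $e$ with
\[
 \max_i a_i\le\mu^+(T_X)\,e+n-1,\qquad \sum_i a_i=\iota e.
\]
For large $e$ this gives \eqref{eq:R}. A curve of genus at least two
carries stable bundles of every rank and degree, so the second
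assertion follows from Theorem~\ref{thm:realization}.

(ii) Let $\mathcal F\subset T_X$ be a saturated subsheaf of slope
$\mu^+(T_X)$ and rank $k$. Suppose that $N=N_{C/X}$ is semistable and
that $d$ is large enough to make $\mu(N)>2g+2$. Then $H^1(N(-x))=0$ for
all $x\in C$, so the deformations of $C$ pass through a general point
of $X$. Semistability is open. We may therefore assume that $C$ meets
the open set where $\mathcal F$ is a subbundle.

The map $\det\mathcal F\to\bigwedge^kT_X$ is then nonzero on $C$. So
$\mathcal F$ spans a rank-$k$ subbundle of $T_X|_C$ of degree at least
$c_1(\mathcal F)\cdot C$. Since $T_X|_C$ is an extension of $N$ by
$T_C$, we get
\[
 \frac{\mu^+(T_X)}{\iota}\,d\le\mu^+(T_X|_C)
 \le\max\{2-2g,\mu(N)\}=\frac{d+2g-2}{n-1}.
\]
By hypothesis this bounds $d$ by a constant multiple of $g+1$.
\end{proof}

\begin{corollary}[Complete intersections]\label{cor:ci}
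Let $X\subset\PP^N$ be a smooth Fano complete intersection of dimension
at least three. Then Theorem~\ref{thm:realization} applies to $X$. In
particular, there is a constant $c$ such that for all $e\ge c(g+1)$,
every curve of genus $g\ge2$ has an embedding of projective degree $e$
in $X$ with stable normal bundle. For $g=1$ the same holds with
semistable in place of stable.
\end{corollary}

\begin{proof}
The Picard group of $X$ is generated by the hyperplane class, and $T_X$
is stable \cite[Corollary 1.5]{PW}. Hence $X$ satisfies \eqref{eq:R}.
Since $X$ contains a line, $\delta=\iota$. Apply
Theorem~\ref{thm:realization} to a stable, or semistable, bundle of
degree $\iota e+2g-2$.
\end{proof}

\begin{corollary}[Homogeneous varieties]\label{cor:homogeneous}
Theorem~\ref{thm:realization} applies to every rational homogeneous
variety $X=G/P$ of dimension at least three. If $X$ is a Grassmannian
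and $C$ is any curve of genus at least two, a general map $C\to X$ of
sufficiently large degree is an embedding with stable normal bundle.
\end{corollary}

\begin{proof}
The variety $X$ is K\"ahler--Einstein, so $T_X$ is semistable with
respect to $-K_X$ \cite[Chapter V]{Kob}. The class
$\beta=k(-K_X)^{n-1}$, for $k\ge1$, is a sum of classes of Schubert
curves. Smoothing a chain of translates of these curves gives a free
rational curve of class $\beta$. The component of $\Hom(\PP^1,X)$
containing it is smooth and $G$-invariant. It thus has the form
$G\times_P\mathcal M_0$, where $\mathcal M_0$ is a fiber of evaluation
at $\infty$. As $P$ is connected, $\mathcal M_0$ is connected, hence
irreducible. Lemma~\ref{lem:GM} gives
$\max a_i\le\frac1n\sum a_i+n-1$, and \eqref{eq:R} follows for large
$k$.

For a Grassmannian, the space of maps of sufficiently large degree from
a fixed curve is irreducible \cite{BDW}. The embeddings with stable
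normal bundle form an open subset, which we have shown to be nonempty.
\end{proof}

\begin{remark}[An example above the threshold]
Case (ii) of Theorem~\ref{thm:threshold} occurs for the horospherical
variety of type $(B_4,\omega_3,\omega_4)$, whose tangent bundle was
shown to be unstable by Kanemitsu \cite{Kan}. It has dimension $14$ and
index $6$, and it carries a foliation of rank two with first Chern
class $H$. Here $1/2>6/13$.
\end{remark}

\begin{remark}[What is not asserted]
We do not decide the equality case $\mu^+(T_X)=\iota/(n-1)$. When the
space of maps $C\to X$ has several components, our curves lie in one of
them, and we make no claim about the others. The constant $c$ has not
been optimized.
\end{remark}

\section{Conventions, framed maps, and kernel bundles}\label{sec:prelim}

We use the following standard facts about bundles $U,V$ on $C$; see
\cite{HL}. Tensor products of semistable bundles are semistable, so
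\[
 \mu^+(\sHom(U,V))=\mu^+(V)-\mu^-(U).
\]
There is no nonzero map $U\to V$ when $\mu^-(U)>\mu^+(V)$, and
$H^1(V)=0$ when $\mu^-(V)>2g-2$. In a family, upper bounds on $\mu^+$
and lower bounds on $\mu^-$ are open conditions. Over a dense open
subset of an integral base, the Harder--Narasimhan filtrations form a
family of subbundles. Finally, Riemann--Roch applied to subbundles and
quotients shows that for a line bundle $L$,
\begin{equation}\label{eq:RR}
\begin{aligned}
 H^0(V\otimes L^{-1})=0&\ \Longrightarrow\ \mu^+(V)\le\deg L+g-1,\\
 H^1(V\otimes L^{-1})=0&\ \Longrightarrow\ \mu^-(V)\ge\deg L+g-1.
\end{aligned}
\end{equation}
A nonconstant map $h:\PP^1\to X$ is \emph{free} if $h^*T_X$ is globally
generated.

\subsection{Framed maps}

Let $\lambda$ be a line bundle on a projective nodal curve $B$. A
\emph{$\lambda$-framed map} is a morphism $f:B\to X$ together with an
isomorphism $\lambda\simeq f^*\det T_X$. It is the same as a section,
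over $B$, of the $\CC^*$-bundle
$\operatorname{Isom}(\lambda,\det T_X)$ on $B\times X$. This scheme is
smooth over $B$, and its relative tangent bundle is the pullback of the
Atiyah bundle of $\det T_X$,
\[
 0\longrightarrow\OO_X\longrightarrow\At\longrightarrow T_X
 \longrightarrow0.
\]
The usual deformation theory \cite[I.2 and II.1]{Kol} therefore gives
the following. The tangent space to the scheme of framed maps is
$H^0(f^*\At)$. Let $Z$ be an effective divisor in the smooth locus of
$B$ with $H^1(f^*\At(-Z))=0$. Then restriction of framed maps to $Z$ is
a smooth morphism at the given point. If $(B,\lambda,Z)$ varies in a
flat family, the framed map deforms with it, with prescribed
restriction to $Z$.

\subsection{Kernel bundles and variations}

If $E$ is a bundle on $C$ with $H^1(E(-kx))=0$ for all $x$, let
$M_k\subset H^0(E)\otimes\OO_C$ be the subbundle with fiber
$H^0(E(-kx))$ at $x$. When $M_2$ is defined,
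$M_1/M_2\simeq E\otimes K_C$. A crude slope estimate suffices for us.
For $k=1$ there is a much sharper one due to Butler \cite{But}.

\begin{lemma}\label{lem:kernel}
If $\mu^-(E)>10g$, then $\mu^-(M_k)\ge-k(2g+1)$ for $k=1,2$.
\end{lemma}

\begin{proof}
Let $P$ be a line bundle of degree $2g+1$. We show that $M_k\otimes P^k$
is globally generated. Fix $y\in C$. Choose $u_0,u_1,u_2\in H^0(P)$
such that $u_0(y)\ne0$ and $u_1,u_2$ generate $P(-y)$. The sections
$u_1^k,u_2^k$ give an exact sequence
\[
 0\longrightarrow E\otimes P^{-2k}(ky)\longrightarrow
 (E\otimes P^{-k})^{\oplus2}\longrightarrow E(-ky)\longrightarrow0.
\]
The first term has $\mu^->2g-2$. Hence $H^0(E(-ky))$ is spanned by the
products $u_i^kv$ with $i=1,2$ and $v\in H^0(E\otimes P^{-k})$. Up to a
nonzero scalar, $u_i^kv$ is the value at $y$ of the section
\[
 x\longmapsto\bigl(u_0(x)u_i-u_i(x)u_0\bigr)^kv
\]
of $M_k\otimes P^k$.
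\end{proof}

Consider a family of maps $f_s:C\to X$ over a smooth base $S$. Fix $s$
and write $T=f_s^*T_X$. Suppose that the tangent space of $S$ at $s$ is
$H^0(E)$ for a bundle $E$ as above, and that the derivative of $f_s$ in
the direction $v$ is the image $\bar v$ of $v$ under a bundle map
$E\to T$. A family of subbundles $G_s\subset f_s^*T_X$ is a map from
$C\times S$ to a Grassmann bundle of $T_X$. Its derivative in the
direction $v$ is vertical at every point where $v$ vanishes. We obtain
a bundle map
\[
 \tau_G:M_1\longrightarrow\sHom(G,T/G),
\]
which we call the \emph{variation} of $G$. In local coordinates on $X$,
its value on $v\in H^0(E(-x))$ is the derivative of the subspace
$G_s(x)\subset\CC^n$ in the direction $v$.

\section{Rational curves}\label{sec:rational}

This section proves the two lemmas used in Section~\ref{sec:threshold}.
For the class $\beta$ of a free rational curve, let $\mu^+_\beta$ be
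the supremum of $c_1(\mathcal F)\cdot\beta/\rk\mathcal F$ over the
nonzero subsheaves $\mathcal F\subset T_X$.

\begin{lemma}[Grauert--M\"ulich bound]\label{lem:GM}
Let $\mathcal M$ be a component of the scheme of free maps
$\PP^1\to X$ of class $\beta$. Suppose that evaluation at $\infty$ has
irreducible general fiber on $\mathcal M$. Then the splitting type of
$h^*T_X$, for general $h\in\mathcal M$, satisfies
$\max_i a_i\le\mu^+_\beta+n-1$.
\end{lemma}

\begin{proof}
Restrict to the open set where the splitting type
$a_1\ge\dots\ge a_n$ is the generic one. Let $k$ be the first index
with $a_k-a_{k+1}\ge2$, and put $k=n$ if there is none. The first $k$
summands form a canonical subbundle $G\subset T=h^*T_X$, and
$a_1\le\mu(G)+n-1$.

Here $E=T$, and $M_1$ is a sum of copies of $\OO(-1)$. All summands of
$\sHom(G,T/G)$ have degree at most $-2$, so $\tau_G=0$. Thus the
subspace $G(\infty)\subset T_{h(\infty)}X$ is locally constant on the
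fibers of evaluation, and constant on the general fiber. It defines a
saturated subsheaf $\mathcal F\subset T_X$. Since $\mathcal M$ is
invariant under reparametrization, $G$ and $h^*\mathcal F$ agree at the
generic point of $\PP^1$ for general $h$. A general free curve avoids
the set of codimension at least two where $\mathcal F$ is not a
subbundle \cite[II.3.7]{Kol}. Hence $G=h^*\mathcal F$ and
$\mu(G)\le\mu_\beta^+$.
\end{proof}

The next proof uses Koll\'ar's device of a comb with conjugate teeth
\cite{Kol99}.

\begin{lemma}\label{lem:connected}
If $X$ is uniruled, there are components as in Lemma~\ref{lem:GM} of
arbitrarily large anticanonical degree.
\end{lemma}

\begin{proof}
Let $k=\CC(X)$, and let $\eta\in X(k)$ be the generic point. Over some
finite extension $k'/k$ there is a free map $\PP^1\to X$ sending $0$ to
$\eta$. We may enlarge $k'$, so $[k':k]$ can be as large as we wish.
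Choose a closed point $\theta\in\Aff^1_k\subset\PP^1_k$ with residue
field $k'$, and blow up $(\theta,0)$ in $\PP^1_k\times\Aff^1_k$. The
fiber over $0$ is $\PP^1_k\cup\PP^1_{k'}$. Map the first component to
$\eta$ and the second by the free map. The pullback of $T_X$, twisted
by $-\infty$, has vanishing $H^1$.

Consider the scheme of maps from the fibers of this surface to $X_k$
that send $\infty$ to $\eta$. It is smooth over $\Aff^1_k$ at the
$k$-point just constructed. The component through a smooth $k$-point is
geometrically irreducible. Over $\Aff^1_k\setminus\{0\}$ the family of
curves is trivial. We thus obtain a geometrically irreducible component
of the generic fiber of evaluation $\Hom(\PP^1,X)\to X$. Its general
member is free, of anticanonical degree at least $[k':k]$. The
corresponding component of the scheme of free maps has the required
properties.
\end{proof}

\section{Cuspidal maps}\label{sec:cusps}

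Fix a line bundle $\lambda$ of degree $d$ on $C$ and a reduced divisor
$D$ of degree $m\ge2g+2$. A \emph{cusp datum} is a morphism $j:3D\to X$
that takes distinct values at the points of $D$ and has, at each of
them, zero first derivative and nonzero second derivative. Let $S_j$ be
the scheme of $\lambda$-framed maps $f:C\to X$ such that
\begin{equation}\label{eq:Sj}
 f|_{3D}=j,\qquad \mu^-(f^*\At)\ge3m+10g+4.
\end{equation}
No condition is imposed on the framing along $3D$. For such a map put
$T=f^*T_X$, and let $E\subset f^*\At$ be the inverse image of $T(-3D)$:
\begin{equation}\label{eq:E}
 0\longrightarrow\OO_C\longrightarrow E\longrightarrow T(-3D)
 \longrightarrow0.
\end{equation}
The scheme $S_j$ is smooth, with tangent space $H^0(E)$. Since $E$
contains $f^*\At(-3D)$ as a subsheaf of full rank, $\mu^-(E)\ge10g+4$.
So Lemma~\ref{lem:kernel} applies to $E$, and
\begin{equation}\label{eq:jets}
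 H^1(E(-Z))=0\quad\text{for all effective divisors $Z$ of degree at
 most }5.
\end{equation}

\begin{lemma}\label{lem:injective}
A general member of any component of $S_j$ is injective, and is an
immersion away from $D$.
\end{lemma}

\begin{proof}
Let $y,y'$ be distinct points outside $D$. By \eqref{eq:jets}, the maps
sending $f$ to $(f(y),f(y'))$ and to its first jet at $y$ are
submersions. Each of the conditions $f(y)=f(y')$, $f(y)\in j(D)$ and
$f'(y)=0$ therefore has codimension $n\ge3$. The points $y,y'$ depend
on at most two parameters.
\end{proof}

For such a map, $df$ identifies $T_C(D)$ with a subbundle of $T$. We
write
\begin{equation}\label{eq:V}
 V=T/T_C(D),\qquad \det V=\lambda\otimes K_C(-D),\qquad
 \nu=\mu(V)=\frac{d+2g-2-m}{n-1}.
\end{equation}

\begin{proposition}[Existence of cuspidal maps]\label{prop:existence}
Suppose that $X$ satisfies \eqref{eq:R}. There is a constant $c_0$,
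depending only on $X$, such that if $d$ is admissible and $d\ge c_0m$,
then for some cusp datum $j$ the scheme $S_j$ has a point with
\begin{equation}\label{eq:margin}
 \mu^+(T)\le\nu-12m.
\end{equation}
\end{proposition}

\begin{proof}
We take a multiple cover of $h$ ramified along $D$, attach one rational
tail to correct the degree, and smooth the node.

\casehead{Step 1: choices depending only on $X$.}
Put $a=\sum a_i$ and $a_+=\max a_i$. Each $a_i$ is at least
$a-(n-1)a_+\ge1$. So $h^*T_X$ is ample and $X$ is rationally connected.
The extension $h^*\At$ does not split, because its class maps to
$c_1(\OO(a))\ne0$ in $H^1(K_{\PP^1})$. A line bundle quotient of
$h^*\At$ of nonpositive degree would split it. Hence $h^*\At$ is ample.

Tian and Zong prove that rational curves generate the Chow group of
one-cycles on $X$. They also show that any rational curve can be made
free by attaching free rational curves and smoothing
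\cite[Theorem 1.3 and Proposition 2.4]{TZ}. So the anticanonical
degrees of free rational curves generate $\delta\ZZ$. These degrees are
closed under addition, since two free curves can be moved to meet and
their union can be smoothed \cite[II.7.6]{Kol}. They therefore
represent all classes in $\delta\ZZ/a\ZZ$. Choose one free curve for
each class. After deforming these finitely many curves and $h$, we may
assume that they all send $0$ to the same point of $X$. A general
deformation of $h$ still satisfies \eqref{eq:R}, and we keep the
notation $a_+$ for its largest summand.

\casehead{Step 2: the multiple cover.}
Write $d=ea+b$, where $b\ge2$ is the degree of one of the chosen free
curves $h'$. As $m\ge2g+2$, we can choose $c_0$ so that $d\ge c_0m$
implies
\begin{equation}\label{eq:e}
 e\ge3m+11g+4,\qquad e\ge m+(n-1)(12m+b+g+1).
\end{equation}
Take $p\in C\setminus D$ and a line bundle $A$ of degree $e$ with
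$A^a\simeq\lambda(-bp)$. Choose $u_0\in H^0(A)$ with no zeros on $D+p$.
The bundle $A(-3D-p)$ is nonspecial and globally generated. So there is
a section $u_1$ of $A$ with arbitrarily prescribed restriction to
$3D+p$ and with no zero in common with $u_0$.

We obtain a map $\varphi=u_1/u_0:C\to\PP^1$ with $\varphi^*\OO(1)=A$.
We require $\varphi(p)=0$ and $\varphi\equiv c_x+z^2\pmod{z^3}$ at each
$x\in D$, where $z$ is a local parameter and the $c_x$ are general
constants. Then $j=(h\circ\varphi)|_{3D}$ is a cusp datum.

\casehead{Step 3: smoothing the node.}
Blow up $(p,0)$ in $C\times\Aff^1$, with exceptional curve $R$. Define
$f_0:C\cup R\to X$ to be $h\circ\varphi$ on $C$ and $h'$ on $R$. The
line bundle $\lambda(-bR)$ on the surface restricts to $A^a$ on $C$ and
to $\OO(b)$ on $R$. Hence $f_0$ can be framed by it.

The bundle $f_0^*\At$ is globally generated on $R$, and on $C$ it is a
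sum of line bundles of degree at least $e$. Consequently
$H^1(f_0^*\At\otimes L^{-1})=0$ for the pullback $L$ of any line bundle
on $C$ of degree at most $e-2g+1$. Taking $L=\OO(3D)$, we deform $f_0$
to $\lambda$-framed maps $f_t:C\to X$, for small $t\ne0$, with
$f_t|_{3D}=j$. Taking $\deg L=e-2g+1$ and using semicontinuity and
\eqref{eq:RR}, we get $\mu^-(f_t^*\At)\ge e-g$. By \eqref{eq:e}, $f_t$
is a point of $S_j$.

Now take $\deg L=ea_++b+2$. The bundle
$f_0^*T_X\otimes L^{-1}((b+1)R)$ is a sum of negative line bundles on
each component, so it has no sections. Semicontinuity and
\eqref{eq:RR} give
\[
 \mu^+(f_t^*T_X)\le ea_++b+g+1.
\]
On the other hand, $a\ge(n-1)a_++1$ gives
$\nu\ge ea_++(e-m)/(n-1)$. The second inequality in \eqref{eq:e} now
yields \eqref{eq:margin}.
\end{proof}

\section{Normal bundles of cuspidal maps}\label{sec:coarse}

We keep the notation of Section~\ref{sec:cusps}. The estimate below
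involves neither $m$ nor $d$.

\begin{proposition}[Bounded instability]\label{prop:coarse}
Let $f$ be a general member of a component of $S_j$, and suppose that
\eqref{eq:margin} holds. Then consecutive Harder--Narasimhan slopes of
$V$ differ by at most $4g+2$. In particular $\Delta(V)\le n(4g+2)$.
\end{proposition}

\begin{proof}
The bundle $T$ has at most one small slope. Steps~1 and~2 isolate and
control it. Step~3 attaches a bundle map to any large gap in the slopes
of $V$, and Step~4 shows that this map cannot exist. We use throughout
that $\nu>0$, $\deg T_C(D)>0$ and $\deg T_C(3D)\le4m$.

\casehead{Step 1: the slopes of $T$.}
Let $t_1\ge\dots\ge t_n$ be the Harder--Narasimhan slopes of $T$,
repeated according to rank. Their sum exceeds $(n-1)\nu$, and each of
the first $n-2\ge1$ of them is at most $\nu-12m$. Hence
\begin{equation}\label{eq:two-slopes}
 t_{n-1}+t_n>\nu+12m.
\end{equation}
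If $t_n>\nu/2+4m$, put $T_0=T$. Otherwise $t_{n-1}>t_n+4m$. The last
Harder--Narasimhan quotient of $T$ is then a line bundle $L$ of degree
$t_n$, and we let $T_0$ be the kernel of $T\to L$. In both cases
\begin{equation}\label{eq:T0}
 \mu^-(T_0)>\nu/2+4m.
\end{equation}

\casehead{Step 2: tangencies with $T_0$.}
Suppose that $T_0\ne T$, and let $\sigma:T_C\to L$ be induced by $df$.
We claim that $\sigma$ is nonzero, that its zeros outside $D$ are
simple, and that its order at each point of $D$ is at most four.

Since $\mu^+(\sHom(T_0,L))<-4m<-(2g+1)$, Lemma~\ref{lem:kernel} gives
$\tau_{T_0}=0$. Fix $y\in C$, a local parameter $z$ at $y$, and
coordinates on $X$ near $f(y)$. For nearby parameters $s$, write
$T_{0,s}$ as the kernel of a row vector $\theta_s(z)$ with one entry
identically equal to one. Differentiating $\theta_s$ in $s$ gives a
local map $H^0(E)\otimes\OO\to\OO^n$. It vanishes on $M_1$, and so it
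factors through an $\OO$-linear map $\Xi:E\to\OO^n$. Locally
$\sigma_s=\theta_s\cdot f_s'$. The derivative of $\sigma_s$ in the
direction $v\in H^0(E)$ is therefore
\[
 \mathcal D(v)=\theta\cdot\bar v'+\Xi(v)\cdot f'.
\]
This formula defines a first-order differential operator on local
sections of $E$, and
\begin{equation}\label{eq:symbol}
 \mathcal D(zv)-z\,\mathcal D(v)=\theta\cdot\bar v.
\end{equation}

Suppose that $\sigma$ vanishes to order at least $k+1$ at $y$, where
$1\le k\le4$. As $f$ is general, either $\sigma_s$ is zero for all $s$,
or its zeros move with constant multiplicities near the given
parameter. In either case $\mathcal D(v)$ vanishes to order at least
$k$ at $y$ for every global $v$. By \eqref{eq:jets}, every local
section of $E$ agrees with a global one modulo $z^5$. So the same holds
for local $v$, and by \eqref{eq:symbol} it holds for
$\theta\cdot\bar v$. But $\bar v$ is an arbitrary local section of
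$T(-3D)$. Thus $\theta\cdot\bar v$ can have order zero if $y\notin D$,
and order three if $y\in D$. Taking $k=1$ and $k=4$ respectively proves
the claim.

\casehead{Step 3: the variation at a large gap.}
Suppose that a proper nonzero step $F\subset V$ of the
Harder--Narasimhan filtration, with quotient $Q$, satisfies
\begin{equation}\label{eq:gap}
 \mu^+(\sHom(F,Q))<-(4g+2).
\end{equation}
Let $r=\rk F$, and let $G\subset T$ be the inverse image of $F$. Then
\begin{equation}\label{eq:degG}
 \rk G=r+1,\qquad \deg G>\deg F>r\nu.
\end{equation}
Let $\pi:T\to Q$ be the projection. For $x\notin D$ and
$v\in H^0(E(-x))$, differentiating the relation $f_s'(x)\in G_s(x)$
gives
\begin{equation}\label{eq:tau}
 \tau_G(v)\bigl(f'(x)\bigr)=\pi\bigl(\bar v'(x)\bigr).
\end{equation}
Hence $\tau_G$ maps $M_2$ into the subbundle
$\sHom(F,Q)\subset\sHom(G,Q)$. By \eqref{eq:gap} and
Lemma~\ref{lem:kernel}, it vanishes on $M_2$, and so it factors through
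$E\otimes K_C$. By \eqref{eq:tau} again, the subbundle
$K_C\subset E\otimes K_C$ coming from \eqref{eq:E} is mapped into
$\sHom(F,Q)$. It has degree at least $-2$, so it too is mapped to zero.

We are left with a map $T(-3D)\otimes K_C\to\sHom(G,Q)$, or
equivalently a map $G\to\sHom(T,Q)\otimes T_C(3D)$. Let $Q'$ be the
last Harder--Narasimhan quotient of $V$. It is a quotient of $Q$, and
$\mu(Q')\le\nu$. Restricting to $T_0$ and projecting to $Q'$, we obtain
\[
 \psi:G\longrightarrow\mathcal H:=\sHom(T_0,Q')\otimes T_C(3D).
\]
By \eqref{eq:T0},
\begin{equation}\label{eq:H}
 \mu^+(\mathcal H)\le\nu-\mu^-(T_0)+4m<\nu/2.
\end{equation}
By \eqref{eq:tau}, the composite $\psi\circ df:T_C\to\mathcal H$ is the
tensor product of the projection $\pi_0:T_0\to Q'$ with the inclusion
$T_C\subset T_C(3D)$. If $\pi_0$ were zero, we would have $T_0\ne T$
and $Q'=L$, and then $\sigma=0$, contrary to Step~2. So
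$\psi\circ df\ne0$.

\casehead{Step 4: degrees.}
Let $G_0$ and $I$ be the kernel and the image of $\psi$, and put
$k=\rk I\ge1$. By \eqref{eq:margin} and \eqref{eq:H},
\[
 \deg G\le(r+1-k)\nu+k\nu/2.
\]
For $k\ge2$ this contradicts \eqref{eq:degG}. So $I$ is a line bundle
and $\rk G_0=r$.

Suppose that $G_0\not\subset T_0$. Then $T_0\ne T$, and $G_0$ maps
nontrivially to $L$, so $\deg G_0\le(r-1)\nu+t_n$. By \eqref{eq:H} and
\eqref{eq:two-slopes}, $\deg I\le\nu-t_{n-1}+4m<t_n-8m$. Since
$t_n\le\nu/2+4m$, these bounds give $\deg G<r\nu$, a contradiction.
Hence $G_0\subset T_0$.

Let $\alpha:T_C\to I$ be the nonzero map induced by $df$. We claim that
it has no zeros outside $D$ and has order at most four at each point of
$D$. If $T_0=T$, then $\pi_0$ vanishes nowhere. So $\psi\circ df$
vanishes exactly on $3D$, and the claim follows. If $T_0\ne T$, the map
$G\to L$ factors through a map $\alpha':I\to L$, and
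$\sigma=\alpha'\alpha$. Step~2 gives the bound along $D$. Suppose that
$\alpha(y)=0$ with $y\notin D$. Then $\pi_0(y)=0$, so the hyperplane
$T_0(y)$ is the kernel of the surjection $T(y)\to Q'(y)$. This kernel
contains $G(y)$, and therefore $\alpha'(y)=0$. Thus $\sigma$ has a
multiple zero at $y$, which Step~2 excludes.

It follows that $\deg I\le2-2g+4m\le5m$. Then
\[
 \deg G\le r(\nu-12m)+5m<r\nu,
\]
again contradicting \eqref{eq:degG}. No step of the filtration
satisfies \eqref{eq:gap}.
\end{proof}

\section{Elementary modifications}\label{sec:modifications}

In this section $V$ is any bundle of rank $r\ge2$ on $C$, and $D$ is a
reduced divisor. Given lines $\ell_x\subset V(x)$ for $x\in D$, let
$V[\ell]$ be the sheaf of sections of $V(D)$ whose polar part at each
$x$ lies in the direction $\ell_x$. Its determinant is $(\det V)(D)$.
Its dual consists of the sections of $V^*$ that annihilate each
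$\ell_x$.

We write $\sEnd_0$ for traceless endomorphisms. The stack of bundles
with fixed rank and determinant is smooth and irreducible. The versal
deformation of a bundle $W$ with fixed determinant has a smooth base,
with tangent space $H^1(\sEnd_0W)$. Varying the lines gives a
Kodaira--Spencer map to $H^1(\sEnd_0V[\ell])$. For $D_1\le D$, we say
that $\ell$ is \emph{versal along $D_1$} if this map is already
surjective on the variations of the lines over $D_1$.

\begin{lemma}\label{lem:KS}
Write $D=D_1+D_2$. Suppose that no nonzero section of
$\sEnd_0V\otimes K_C(D_2)$ preserves all the lines $\ell_x$ with
$x\in D_1$. Then $\ell$ is versal along $D_1$.
\end{lemma}

\begin{proof}
By Serre duality, it is enough to show that a section $\phi$ of
$\sEnd_0V[\ell]\otimes K_C$ annihilating these Kodaira--Spencer classes
is zero. Near $x\in D_1$, take a frame $e_1,\dots,e_r$ of $V$ with
$e_1(x)\in\ell_x$. Then $V[\ell]$ has the frame
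$e_1'=z^{-1}e_1,e_2,\dots,e_r$. Moving $\ell_x$ to
$\langle e_1+\varepsilon e_i\rangle$, with $i\ge2$, replaces $e_1'$ by
$e_1'+\varepsilon z^{-1}e_i$. Up to sign, the pairing of this
deformation with $\phi$ is the value at $x$ of the coefficient of
$e_1'$ in $\phi(e_i)$.

All these values vanish, so $\phi(e_i)$ lies in $V\otimes K_C$ for
$i\ge2$. Also $\phi(e_1)=z\phi(e_1')$ is a combination of
$e_1,ze_2,\dots,ze_r$. Thus $\phi$ is regular on $V$ at $x$ and
preserves $\ell_x$. Along $D_2$ it has at most simple poles, because
$V\subset V[\ell]\subset V(D)$. By hypothesis $\phi=0$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\kappa\ge2g+\Delta(V)$ be a positive integer. If
$\deg D_1\ge r^2(\kappa+\deg D_2)$, then general lines over $D_1$
satisfy the hypothesis of Lemma~\ref{lem:KS}.
\end{lemma}

\begin{proof}
Put $q=\kappa+\deg D_2$. The bundle $\sEnd_0V\otimes K_C(D_2)$ has
$\mu^+<q$. So a nonzero section has fewer than $q$ zeros, and the space
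of sections has dimension at most $(r^2-1)q$.

Choose the lines one at a time, keeping the space of sections that
preserve the lines already chosen. If a section in this space is
nonzero at the next point, its value is not a scalar, since it is
traceless. We then choose a line that it does not preserve, and the
dimension drops. Otherwise we choose any line. The dimension can drop
at most $(r^2-1)q$ times. A section that survives to the end therefore
vanishes at $q$ points or more, and is zero. The condition on the lines
is open, so it holds for general ones.
\end{proof}

\begin{proposition}[Reaching a given bundle]\label{prop:reach}
Let $V$ and $W$ have rank $r\ge2$, with $\det W\simeq(\det V)(D)$.
Suppose that $\deg D\ge2r^4\kappa$ for a positive integer
\[
 \kappa\ge2g+\max\{\Delta(V),\Delta(W)\}.
\]
Fix a line $\ell_x^0\subset V(x)$ for each $x\in D$. Then there are
lines $\ell_x\ne\ell_x^0$ such that $V[\ell]\simeq W$ and $\ell$ is
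versal along $D$.
\end{proposition}

\begin{proof}
Write $D=D_1+D_2$ with $\deg D_2=r^2\kappa$. Since $r\ge2$, we have
$\deg D_1\ge r^2(\kappa+\deg D_2)$. Let $U_1$ be the set of choices
$\ell_1$ of lines over $D_1$ that satisfy the hypothesis of
Lemma~\ref{lem:KS} and avoid the $\ell_x^0$. It is open and nonempty by
Lemma~\ref{lem:count}. For $\ell_1\in U_1$, that hypothesis also holds
with $D_2$ replaced by zero. So the family $V[\ell_1]$ has surjective
Kodaira--Spencer map.

Apply the two lemmas also to $W^*$, with $(D_2,0)$ in place of
$(D_1,D_2)$. We obtain a nonempty open set $U_2$ of choices $\ell'$
over $D_2$ on which the family $(W^*[\ell'])^*$ has surjective
Kodaira--Spencer map. Both families have determinant $(\det V)(D_1)$.
Their images in the irreducible stack of such bundles are open, and
hence meet. Thus, for some $\ell_1\in U_1$ and $\ell'\in U_2$,
\[
 V[\ell_1]\simeq(W^*[\ell'])^*\subset W.
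\]
The quotient of this inclusion has length one at each point of $D_2$.
So $W\simeq V[\ell_1,\ell_2]$ for suitable lines $\ell_2$ over $D_2$.

By Lemma~\ref{lem:KS}, $(\ell_1,\ell_2)$ is versal along $D_1$. Apply
the implicit function theorem to the map from the space of lines to the
versal deformation of $W$ with fixed determinant. It shows that any
small change of $\ell_2$ can be compensated by a change of $\ell_1$
within $U_1$, keeping the bundle isomorphic to $W$. We may therefore
assume that $\ell_2$ also avoids the $\ell_x^0$.
\end{proof}

\section{Smoothing the cusps}\label{sec:smoothing}

We return to the notation of Section~\ref{sec:cusps}. It remains to
show that the modifications just constructed are normal bundles of
embeddings.

\begin{proposition}\label{prop:smoothing}
Let $f\in S_j$ be injective and an immersion away from $D$, and let $V$
be as in \eqref{eq:V}. There are lines $\ell_x^0\subset V(x)$, for
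$x\in D$, with the following property. If $\ell$ is versal along $D$
and $\ell_x\ne\ell_x^0$ for all $x$, then $V[\ell]$ is the normal
bundle of a closed embedding $C\hookrightarrow X$.
\end{proposition}

\begin{proof}
We work in the classical topology.

\casehead{Step 1: coordinates.}
Let $x\in D$. Choose coordinates on $X$ centered at $f(x)$, and a
parameter $z$ at $x$, such that the first component of $f$ is $z^2$.
Subtracting functions of the first coordinate makes the other
components odd in $z$. One of them, of least order, then divides the
rest, with quotients that are functions of $z^2$. After a further
change of coordinates, $f$ maps a neighborhood of $x$ into a coordinate
plane $\Pi_x\subset\CC^n$. This plane contains $f''(x)$, which spans
the fiber of $T_C(D)\subset T$ at $x$. Let $\ell_x^0$ be the image of
$\Pi_x$ in $V(x)$.

\casehead{Step 2: the family of smoothings.}
We have $H^1(f^*\At(-2D))=0$. So the map that sends a $\lambda$-framed
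map near $f$ to its first derivatives at the points of $D$ is a
submersion to $(\CC^n)^m$. Choose a local holomorphic section
$u\mapsto f_u$ with $f_0=f$.

Let $w^0_x\in\CC^n$ lift a generator of $\ell_x$. For $w$ near $w^0$
and $t\in\CC$ near zero, put $f_{t,w}=f_{tw}$. Then $f_{0,w}=f$, and
near $x\in D$,
\begin{equation}\label{eq:local}
 f_{t,w}'(z)=t\,w_x+z\,\gamma(z,t,w),\qquad \gamma(0,0,w)=f''(x),
\end{equation}
with $\gamma$ holomorphic. The vectors $\gamma$ and $w_x$ are
independent. In particular, $f_{t,w}$ is an immersion for small
$t\ne0$.

\casehead{Step 3: the normal bundles.}
On the product of $C$ with the parameter space, let $\mathcal N^*$ be
the kernel of $f_{t,w}^*\Omega_X\to K_C$. This map is surjective except
at the points of $D$ over $t=0$. Near such a point, complete
$\gamma,w_x$ to a frame, with dual frame
$\gamma^*,w_x^*,e_3^*,\dots,e_n^*$. By \eqref{eq:local}, $\mathcal N^*$
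is free with basis
\[
 t\gamma^*-zw_x^*,\quad e_3^*,\ \dots,\ e_n^*.
\]
Thus its dual $\mathcal N$ is a family of vector bundles on $C$. For
$t\ne0$, the bundle $\mathcal N_{t,w}$ is the normal bundle of
$f_{t,w}$. For $t=0$, the vector $\gamma$ generates $T_C(D)$, so $V^*$
has the frame $w_x^*,e_3^*,\dots,e_n^*$. The displayed basis then spans
the sections of $V^*$ that annihilate $w_x$ at $x$. Hence
\[
 \mathcal N_{0,w}=V[\ell(w)],
\]
where $\ell(w)_x$ is spanned by the image of $w_x$ in $V(x)$.

All members of this family have determinant $\lambda\otimes K_C$. Near
$(0,w^0)$, the family is therefore induced by a map to the versal
deformation of $V[\ell]$ with fixed determinant. The derivative of this
map in $w$ is surjective, since $\ell$ is versal and
$w\mapsto\ell(w)$ is a submersion. The implicit function theorem gives
a holomorphic path $w(t)$ with $w(0)=w^0$ and
\[
 \mathcal N_{t,w(t)}\simeq V[\ell]\qquad\text{for all small }t.
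\]

\casehead{Step 4: injectivity.}
Since $\ell_x\ne\ell_x^0$, there is a linear form $\xi$ that vanishes
on $\Pi_x$ and has $\xi(w_x^0)\ne0$. Near $x$ we can write
$\xi\circ f_{t,w}=t\,\eta(z,t,w)$ with $\eta$ holomorphic. By
\eqref{eq:local}, $\partial_z\eta(0,t,w)=\xi(w_x)$. So $f_{t,w(t)}$ is
injective on a fixed neighborhood of $x$ for all small $t\ne0$. The
same holds near each point outside $D$, where $f$ is an immersion.

As $f$ is injective and $C$ is compact, two points identified by
$f_{t,w(t)}$ would have to approach each other as $t\to0$. Hence
$f_{t,w(t)}$ is injective for small $t\ne0$. It is then a closed
embedding, algebraic by GAGA, with normal bundle $V[\ell]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Given $W$, put
\[
 \lambda=\det W\otimes T_C,\qquad
 \kappa=2g+n(4g+2)+\lceil\Delta(W)\rceil,\qquad m=2n^4\kappa.
\]
Choose a reduced divisor $D$ of degree $m$. The degree of $\lambda$ is
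the admissible integer $d(W)$. The integer $m$ is at least $2g+2$, and
is bounded by a multiple of $g+1+\Delta(W)$ that depends only on $n$.
For a suitable constant $c$, the hypothesis of the theorem thus gives
$d(W)\ge c_0m$.

By Proposition~\ref{prop:existence}, some $S_j$ has a point satisfying
the open condition \eqref{eq:margin}. Let $f$ be a general member of
the component through that point. By Lemma~\ref{lem:injective}, it is
injective and an immersion away from $D$. By
Proposition~\ref{prop:coarse} and \eqref{eq:V}, its bundle $V$
satisfies
\[
 \Delta(V)\le n(4g+2),\qquad(\det V)(D)\simeq\det W.
\]
Take the lines $\ell_x^0$ of Proposition~\ref{prop:smoothing}.
Proposition~\ref{prop:reach}, with $r=n-1$, gives a versal $\ell$
avoiding them and satisfying $V[\ell]\simeq W$. By
Proposition~\ref{prop:smoothing}, $W$ is the normal bundle of a closed
embedding of $C$ in $X$.
\end{proof}

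\end{document}
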